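\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=violet]{hyperref}

\newcommand{\Seq}{\textup{\textsc{Seq}}}
\newcommand{\Cyc}{\textup{\textsc{Cyc}}}
\newcommand{\Set}{\textup{\textsc{Set}}}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\cA}{\mathcal A}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Route to Effective Asymptotics\\ of Combinatorial Systems}
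\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symbolic method describes labeled combinatorial classes by recursive systems built from unions, products, sequences, cycles and sets. Pivoteau and Salvy proved that the asymptotic expansions of the counting sequences can be computed whenever the dominant singularities are algebraic-logarithmic, and that this condition can be decided. Their algorithm uses an oracle for real constants, which is computable under Schanuel's conjecture, and unconditionally in the absence of sets and cycles. We give a short and self-contained proof of this theorem. Linear recursions are removed at the outset, the radius of convergence is characterized by explicit inequalities, and singular equations are only ever solved on the positive real axis. The proof also shows that the radius of convergence is computable without any conjecture.
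\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

The symbolic method turns a recursive description of a class of labeled structures into a system of equations for its exponential generating function. Singularity analysis turns the local behavior of this function into an asymptotic expansion of its coefficients~\cite{FS}. Pivoteau and Salvy proved that an algorithm can bridge the two~\cite[Thm.~9.2]{PS}. If a generating function is defined by a well-founded system built from $1,\mathcal Z,+,\times,\Seq,\Cyc,\Set$, and its dominant singularity is algebraic-logarithmic, then the expansion of its coefficients can be computed to any order, given an oracle for certain real constants. Earlier, Flajolet, Salvy and Zimmermann had treated nonrecursive systems~\cite{FSZ}, and Banderier and Drmota had classified the singularities of positive systems of polynomial or entire functions~\cite{BD}.

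This article gives a short proof of the theorem of Pivoteau and Salvy, under the same hypotheses (Theorem~\ref{thm:main}). It relies on no result of~\cite{PS}, which contains the only other proof we know of. The tools are the implicit and inverse function theorems, the Perron-Frobenius theorem and the transfer theorem. As in~\cite{BD,PS}, the system is processed one strongly connected component at a time. The steps are outlined below, with what they replace and where their ideas come from.

\paragraph{Constructive Systems}
The generating function is the limit of an increasing iteration, and we work directly with this definition. One inequality on the errors of the iteration replaces the species-theoretic study of well-foundedness (Lemma~\ref{lem:paths}). That the system has no nonnegative solution beyond the radius of convergence is derived in Appendices~B and~C of~\cite{PS} from an analysis of irreducible systems. Here it follows from Kleene's least fixed point argument (Lemma~\ref{lem:least}), as is customary for positive polynomial systems~\cite{EY,EKL}. Next, linear components are solved by means of $\Seq$, using Arden's rule from automata theory~\cite{Arden}. They need a separate analysis at each stage of~\cite{PS}; here they do not appear after Section~\ref{sec:systems}.

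\paragraph{Radius of Convergence}
The solution of a nonlinear component dominates a multiple of its own square, and so is finite at its radius of convergence~\cite{BBY06}. Making this classical bound explicit characterizes the radius~$\rho$ by finitely many inequalities (Lemma~\ref{lem:radius}). These certify upper bounds on~$\rho$. Lower bounds are certified by rational strict supersolutions, as used by Winkler and Katoen for polynomial systems~\cite{WK}; see also~\cite{BBD} for a related optimization approach. Thus $\rho$ is computable without characteristic systems or Newton's iteration. Schanuel's conjecture, assumed in~\cite[Thm.~3.14]{PS}, is not needed for this. The oracle then answers at most one question per component.

\paragraph{Dominant Singularities}
Periods of solutions of systems were studied by Bell, Burris and Yeats~\cite{BBY11}. We only need a gcd formula for them. Once linear components are gone, a single alternative takes the place of Sections~6 and~7 of~\cite{PS}. At each point of the circle $|z|=\rho$, the solution of a component is either a rotated copy of itself near~$\rho$, or an analytic function of the earlier components (Lemma~\ref{lem:rotation}). For nonlinear components, this is a simplified form of the argument for~\cite[Thm.~6.3]{PS}.

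\paragraph{Singular Behavior}
The square root of the Drmota-Lalley-Woods theorem~\cite{Drmota,Lalley,Woods} is obtained in Appendix~D of~\cite{PS} by elimination and Weierstrass preparation. We use instead the inverse function theorem, with one of the unknowns as the parameter. This is the turning point argument of bifurcation theory~\cite{CR}, and is close to the use of smooth curves in the work of Lalley and Chevalier on random walks~\cite{Lalley,Chevalier}. Local expansions are then written with convergent series in two variables, a root of $1-z/\sigma$ and its product by a logarithm. Their closure properties are immediate. One induction gives the expansions at all dominant singularities, together with the gap between polynomial and superpolynomial growth found in~\cite{FSZ,PS}. The transfer theorem concludes in Section~\ref{sec:asymptotics}.

\section{Constructive Systems and their Reduction}\label{sec:systems}

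\begin{notation}
Vectors and matrices are in boldface, and inequalities between them are entrywise. For power series, $F\succeq G$ means that $F-G$ has nonnegative coefficients. Series with nonnegative coefficients are evaluated at $x\ge0$ with values in $[0,\infty]$. A number is \emph{computed} when it can be approximated to any requested precision, and a power series when its coefficients are. No equality test on such numbers is assumed.
\end{notation}

\subsection{Definitions}
The three constructions are identified with their generating functions
\[\Set(y)=e^y,\qquad \Seq(y)=\frac1{1-y},\qquad \Cyc(y)=\ln\frac1{1-y}.\]
A system $\bs y=\bs H(z,\bs y)$ is in \emph{normal form} when each $H_i$ is one of
\[1,\quad z,\quad y_j+y_k,\quad y_jy_k,\quad \Set(y_j),\quad \Seq(y_j),\quad \Cyc(y_j).\]

\begin{definition}\label{def:constructive}
The system is \emph{constructive} when the iteration
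\[\bs Y^{[0]}=\bs 0,\qquad \bs Y^{[n+1]}=\bs H(z,\bs Y^{[n]})\]
applies $\Set,\Seq,\Cyc$ only to series without constant term, each coefficient of $\bs Y^{[n]}$ is eventually stationary, and the limit $\bs Y$ has no zero coordinate. This limit is a \emph{constructible generating function}.
\end{definition}

The constructive systems of~\cite[Def.~2.5]{PS} take this form when each subexpression is given its own unknown, which only slows the iteration down.

The iterates increase for~$\succeq$. Any coefficient of $\bs Y$ is found by iterating modulo a power of~$z$ until nothing changes, so the valuations $v_i$ of the $Y_i$ are computable. By induction, the first nonzero coefficient of each nonzero $Y_i^{[n]}$ is a positive integer. Hence $Y_i\succeq z^{v_i}$.

\subsection{Two Consequences of the Iteration}
The \emph{dependency graph} has an edge $i\to j$ when $y_j$ occurs in~$H_i$. We give this edge the \emph{weight} $v_k$ if $H_i=y_jy_k$, and $0$ otherwise. The equations reachable from a given vertex form a constructive system, called its \emph{subsystem}.

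\begin{lemma}\label{lem:paths}
If there is a path of total weight $a$ from $i$ to $j$, then $Y_i\succeq z^aY_j$. Every cycle has positive weight. The radius of convergence of $\bs Y$ is positive.
\end{lemma}
\begin{proof}
Let $\bs E^{[n]}=\bs Y-\bs Y^{[n]}\succeq\bs0$. For an edge $i\to j$ of weight $a$,
\[E_i^{[n+1]}\succeq z^aE_j^{[n]}.\]
This is clear for a sum. For a product, $E_i^{[n+1]}\succeq Y_kE_j^{[n]}$. For a construction $\phi$, it holds because $\phi(y)-y$ has nonnegative coefficients. A path with $l$ edges and weight $a$ therefore gives $Y_i\succeq E_i^{[l]}\succeq z^aY_j$. A cycle of weight $0$ would give $E_i^{[l]}\succeq Y_i\ne0$ for arbitrarily large~$l$, contradicting convergence.

The nonzero entries of $\partial\bs H/\partial\bs y$ at $(0,\bs Y(0))$ correspond to the edges of weight~$0$, so this matrix is nilpotent. By the implicit function theorem, there is only one formal solution with constant term $\bs Y(0)$, and it converges.
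\end{proof}

Call a real vector $\bs y\ge\bs0$ \emph{admissible} if $y_j<1$ whenever $y_j$ is an argument of $\Seq$ or $\Cyc$.

\begin{lemma}\label{lem:least}
Let $x\ge0$. If $\bs y$ is admissible and $\bs H(x,\bs y)\le\bs y$, then $\bs Y(x)\le\bs y$. If $\bs Y(x)$ is finite, then it is an admissible solution of $\bs y=\bs H(x,\bs y)$.
\end{lemma}
\begin{proof}
By induction $\bs Y^{[n]}(x)\le\bs y$, and monotone convergence gives the first claim. For the second, evaluate $\bs Y=\bs H(z,\bs Y)$ at~$x$, noting that the series $\Seq$ and $\Cyc$ diverge on $[1,\infty)$.
\end{proof}

\subsection{Elimination of Linear Components}
A \emph{component} is a strongly connected component of the dependency graph. Its \emph{inputs} are the other coordinates that occur in its equations. In all inductions, a component comes after its inputs. A component without a cycle is a single \emph{nonrecursive} equation. A component with a cycle is \emph{nonlinear} if one of its equations multiplies two of its own unknowns (possibly equal) or applies a construction to one of them. It is \emph{linear} otherwise.

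\begin{lemma}\label{lem:reduction}
Given a coordinate $f$ of $\bs Y$, one can compute a constructive system without linear components, in which $f$ is a coordinate from which all the others are reachable. No $\Set$ or $\Cyc$ is added.
\end{lemma}
\begin{proof}
A linear component reads $\bs y=\bs A+\bs B\bs y$, where the entries of $\bs A$ and $\bs B$ are nonnegative integers or inputs. By Lemma~\ref{lem:paths}, the graph of nonzero entries of $\bs B|_{z=0}$ has no cycle. In particular $B_{11}$ has no constant term, and
\[y_1=\Seq(B_{11})\Bigl(A_1+\sum_{j>1}B_{1j}y_j\Bigr).\]
Substitution leaves a linear system with one unknown fewer. Its graph at $z=0$ again has no cycle, since each new edge stands for a path of old ones. Repeating this expresses the whole component by nonrecursive equations. Zero terms are dropped on the way, $\Seq(0)$ is replaced by~$1$, and the result is put in normal form.

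The new system is constructive. Indeed, its iterates are bounded by the series just constructed, and modulo any power of $z$ they reach these series one component after the other. Once its inputs are stationary, a nonrecursive equation needs one more step, and a nonlinear component needs, by monotonicity, no more steps than in the original iteration. Finally, keep only the subsystem of~$f$.
\end{proof}

From now on, $f$ is fixed and the system is \emph{reduced} in this way. Let $\rho>0$ be the radius of convergence of~$f$. By Lemma~\ref{lem:paths}, all coordinates converge for $|z|<\rho$. A component is called \emph{active} if it is nonlinear, or is a nonrecursive $\Seq$ or $\Cyc$. The remaining components are $1$, $z$, and nonrecursive sums, products and sets.

\begin{example}\label{ex:running}
Our running example, not written in normal form, is
\[T=z+zT^2,\qquad K=\Cyc(T),\qquad S=\Set(zK),\qquad f=S+z^2f.\]
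The last equation is linear and becomes $f=\Seq(z^2)\,S$. The active components are those of $T$, $K$ and $\Seq(z^2)$.
\end{example}

\section{Radius of Convergence}\label{sec:radius}

\subsection{Characterization by Inequalities}
A nonlinear component contains vertices $e,j,k$ with $2Y_e\succeq Y_jY_k$, because the coefficient of $y^2$ in each construction is at least $1/2$. For each vertex $i$ of this component, choose paths from $i$ to~$e$, from $j$ to~$i$ and from $k$ to~$i$, and let $a_i$ be their total weight. Lemma~\ref{lem:paths} gives
\begin{equation}\label{eq:square}
2Y_i\succeq z^{a_i}Y_i^2.
\end{equation}
It also gives $Y_i\succeq z^aY_i$ for some $a>0$, so that $Y_i$ is not a polynomial.

\begin{lemma}\label{lem:radius}
A real number $x>0$ satisfies $x\le\rho$ if and only if
\begin{equation}\label{eq:bounds}
\begin{cases}
U(x)\le1&\text{for every argument $U$ of $\Seq$ or $\Cyc$},\\
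x^{a_i}Y_i(x)\le2&\text{for every vertex $i$ of a nonlinear component}.
\end{cases}
\end{equation}
In particular, $\rho$ is finite if and only if there is an active component.
\end{lemma}
\begin{proof}
For $x<\rho$, the inequalities follow from Lemma~\ref{lem:least} and~\eqref{eq:square}. They extend to $x=\rho$ by monotone convergence. Conversely, suppose that they hold at~$x$, and let $0<x'<x$. At~$x'$, the nonlinear components are finite and the arguments of $\Seq$ and $\Cyc$ are less than~$1$. Sums, products and exponentials preserve finiteness, so $f(x')<\infty$. The last claim holds because the left-hand sides of~\eqref{eq:bounds} are nonconstant.
\end{proof}

Assume from now on that $\rho<\infty$. By~\eqref{eq:bounds} and Lemma~\ref{lem:paths}, \emph{nonlinear components and the inputs of active components converge at~$\rho$}, and so does everything reachable from them. These series are thus continuous on $|z|\le\rho$. By Lemma~\ref{lem:least} applied to its subsystem, the equations of a nonlinear component are analytic at all the values taken on this closed disk.

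\subsection{Dominant Eigenvalues}
We use the Perron-Frobenius theorem in the following form~\cite[Ch.~XIII, \S2]{Gantmacher}. Let $\bs M\ge\bs0$ be an irreducible matrix with spectral radius~$\lambda$. Then $\lambda$ is a simple eigenvalue, with positive left and right eigenvectors, and every nonnegative eigenvector of $\bs M$ is positive. Moreover, a complex matrix $\bs M'$ with $|\bs M'|\le\bs M$ and $|\bs M'|\ne\bs M$ has spectral radius less than~$\lambda$.

\begin{notation}
A component $C$ other than $z$ is written $\bs y=\bs H_C(\bs u,\bs y)$, with inputs $\bs U(z)$ and solution $\bs Y_C(z)$. We write $\bs J(z)$ for $\partial\bs H_C/\partial\bs y$ at $(\bs U(z),\bs Y_C(z))$, and $\Lambda(z)$ for its spectral radius. If $C$ is nonrecursive, then $\bs J=0$. If it is nonlinear, then $\bs J(x)$ is irreducible for $0<x\le\rho$. At positive arguments, each column of $\partial\bs H_C/\partial\bs u$ is nonnegative and nonzero.
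\end{notation}

The next lemma is the part we need of the eigenvalue criterion of Bell, Burris and Yeats~\cite{BBY10}, and the proof follows theirs.

\begin{lemma}\label{lem:eigen}
A nonlinear component has a nonconstant input. It satisfies $\Lambda(x)<1$ for $0<x<\rho$, and $\Lambda(\rho)\le1$. The vector $\bs\tau=\bs Y_C(\rho)$ is the only admissible solution of $\bs y=\bs H_C(\bs U(\rho),\bs y)$ where $\partial\bs H_C/\partial\bs y$ has spectral radius at most~$1$.
\end{lemma}
\begin{proof}
With constant inputs, all the iterates would be constant, and so would~$\bs Y_C$. Differentiate $\bs Y_C=\bs H_C(\bs U,\bs Y_C)$ at $x$ and multiply by a positive left eigenvector $\bs\ell$ of $\bs J(x)$:
\[(1-\Lambda(x))\,\bs\ell\cdot\bs Y_C'(x)=\bs\ell\cdot\frac{\partial\bs H_C}{\partial\bs u}\,\bs U'(x)>0.\]
Thus $\Lambda(x)<1$, and $\Lambda(\rho)\le1$ by continuity.

Let $\bs y\ne\bs\tau$ be an admissible solution. Then $\bs y\ge\bs\tau$, by Lemma~\ref{lem:least} for the subsystem of~$C$. Also $\bs y-\bs\tau=\bs M(\bs y-\bs\tau)$, where $\bs M$ is the average of $\partial\bs H_C/\partial\bs y$ over the segment from $\bs\tau$ to~$\bs y$. As $\bs M$ is irreducible, $\bs y>\bs\tau$. The Jacobian matrix at $\bs y$ is therefore at least~$\bs M$, and by nonlinearity differs from it. Its spectral radius exceeds~$1$.
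\end{proof}

\subsection{Computability}
\begin{proposition}\label{prop:numbers}
The radius $\rho$ is computable. So is $F(\rho\omega)$, for any coordinate $F$ that converges at $\rho$ and any root of unity~$\omega$. No oracle is involved.
\end{proposition}
\begin{proof}
\emph{The radius.} Let $x>0$ be rational. By Lemma~\ref{lem:radius}, $x>\rho$ if and only if some partial sum violates~\eqref{eq:bounds}. If $x<\rho$, the matrix $\bs M=\partial\bs H/\partial\bs y(x,\bs Y(x))$ is block triangular, with spectral radius less than $1$ by Lemma~\ref{lem:eigen}. For small $\varepsilon>0$, the vector $\bs y=\bs Y(x)+\varepsilon(\Id-\bs M)^{-1}\bs1$ is then admissible, and
\[\bs y-\bs H(x,\bs y)=\varepsilon\bs1+O(\varepsilon^2)>\bs0.\]
A nearby rational vector satisfies the same strict inequalities. They can be verified numerically, and they prove $x\le\rho$ by Lemma~\ref{lem:least}. Enumerating both kinds of certificates encloses $\rho$ in arbitrarily short intervals.

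\emph{Values at $\rho$.} We use induction on the components. A nonrecursive equation is simply evaluated. For a nonlinear component, \eqref{eq:bounds} gives an integer $R$ that bounds the entries of~$\bs\tau$. The arguments of its equations $\Seq$ and $\Cyc$ are then at most $1-3^{-R}$. So $\bs\tau$ lies in a known compact box of admissible vectors, on which $\bs H_C(\bs U(\rho),\bs y)$ and the spectral radius of its Jacobian matrix are computable continuous functions. Subdivide this box repeatedly, discarding the pieces on which numerical evaluation proves that $\bs y\ne\bs H_C$ or that the spectral radius exceeds~$1$. By Lemma~\ref{lem:eigen} and compactness, what remains shrinks to~$\bs\tau$.

\emph{Values at $\rho\omega$.} The tails of the series $F(\rho\omega)$ are bounded by those of $F(\rho)$, which are now computable and tend to~$0$.
\end{proof}

\subsection{Constant Oracle}
The oracle of Pivoteau and Salvy answers three kinds of questions~\cite[Def.~3.15]{PS}. We use the first one, at the point $x=\rho$.

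\begin{definition}\label{def:oracle}
Given a system in normal form and $x\ge0$, the \textsf{Constant Oracle} decides whether $\bs y=\bs H(x,\bs y)$ has an admissible solution.
\end{definition}

An active component is \emph{critical} if it is nonlinear with $\Lambda(\rho)=1$, or if it is a nonrecursive $\Seq(U)$ or $\Cyc(U)$ with $U(\rho)=1$.

\begin{lemma}\label{lem:critical}
One call to the oracle decides whether an active component is critical.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:least}, the subsystem of $\Seq(U)$ or $\Cyc(U)$ has an admissible solution at $\rho$ if and only if $U(\rho)<1$.

For a nonlinear component, add to its subsystem the equations $\bs h=\bs1+(\partial\bs H_C/\partial\bs y)\,\bs h$ in new unknowns~$\bs h$. They can be put in normal form without new constraints $y_j<1$, since $\Set'=\Set$, $\Seq'=\Seq^2$ and $\Cyc'=\Seq$. If $\Lambda(\rho)<1$, the values at $\rho$ and $\bs h=(\Id-\bs J(\rho))^{-1}\bs1$ give an admissible solution. Conversely, any admissible solution has $\bs y\ge\bs\tau$ and $\bs u\ge\bs U(\rho)$, whence $\bs h\ge\bs1+\bs J(\rho)\bs h$. Multiplying by a positive left eigenvector gives $\Lambda(\rho)<1$.
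\end{proof}

\begin{remark}
Here $\rho$ is passed to the oracle as the radius of a given system. In~\cite[\S5]{PS}, a radius is described instead by an equation $U(x)=1$ or $\Lambda(x)=1$ of one component. If this format is wanted, add the components one at a time. The current radius $R$ decreases only at a $\Seq(U)$ or $\Cyc(U)$ with $U(R)>1$, a comparison that \cite[\S5.2]{PS} also leaves to the oracle, or at a nonlinear component whose subsystem has no admissible solution at~$R$. The new radius is then the only root in $(0,R)$ of $U(x)=1$, respectively of $\Lambda(x)=1$, by Pringsheim's theorem and the implicit function theorem.
\end{remark}

\section{Dominant Singularities}\label{sec:dominant}

\subsection{Periods}
The \emph{period} $p_i$ of $Y_i$ is the gcd of the differences between the exponents that occur in~$Y_i$. Define $\delta_j=v_k-v_l$ if $H_j=y_k+y_l$, $\delta_j=v_k$ if $H_j$ is a construction applied to~$y_k$, and $\delta_j=0$ otherwise.

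\begin{lemma}\label{lem:period}
The period $p_i$ is the gcd of the $\delta_j$ over the subsystem of~$i$.
\end{lemma}
\begin{proof}
Let $d$ be this gcd, and let $j$ range over the subsystem. By induction on~$n$, all the exponents in $Y_j^{[n]}$ are congruent to $v_j$ modulo~$d$. So $d$ divides~$p_i$. Conversely, $\delta_j$ is a difference of two exponents of $Y_j$: these are $v_k$ and $v_l$ for a sum, and $2v_k$ and $v_k$ for a construction. By Lemma~\ref{lem:paths} it is also a difference of two exponents of~$Y_i$, so $p_i$ divides it.
\end{proof}

Thus all coordinates of a component have the same, computable, period. For an active component this period is positive, as its coordinates are not monomials.

\subsection{Rotation or Regularity}
\begin{lemma}\label{lem:rotation}
Let $C$ be an active component of period~$p$, and let $\sigma=\rho\omega$ with $|\omega|=1$.
\begin{enumerate}
\item If $\omega^p=1$, then $Y_i(z)=\omega^{v_i}Y_i(z/\omega)$ for all $i\in C$.
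\item Otherwise, $\bs Y_C=\bs\Phi(\bs U)$ for $|z|<\rho$ near~$\sigma$, with $\bs\Phi$ analytic at $\bs U(\sigma)$. If $\omega$ is a root of unity, the Taylor series of $\bs\Phi$ at this point is computable.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from the definition of the period. Assume $\omega^p\ne1$.

Let $C$ be a nonrecursive $\Seq(U)$ or $\Cyc(U)$. Then $|U(\sigma)|\le U(\rho)\le1$. The equality $U(\sigma)=1$ would force $\omega^n=1$ for every exponent $n$ of~$U$, hence for every exponent of the solution, and so $\omega^p=1$. Thus $U(\sigma)\ne1$, and the construction is analytic at $U(\sigma)$.

Let $C$ be nonlinear. The triangle inequality gives $|\bs J(\sigma)|\le\bs J(\rho)$, and $|Y_j(\sigma)|<Y_j(\rho)$ for all $j\in C$, since $\omega^p\ne1$. By nonlinearity, some entry of $\bs J$ is a nonconstant series with nonnegative coefficients in one of these~$Y_j$. Hence $|\bs J(\sigma)|\ne\bs J(\rho)$, and $\Lambda(\sigma)<\Lambda(\rho)\le1$. The implicit function theorem therefore applies at $(\bs U(\sigma),\bs Y_C(\sigma))$, a point computed by Proposition~\ref{prop:numbers}. The coefficients of $\bs\Phi$ are obtained by solving linear systems with the invertible matrix $\Id-\bs J(\sigma)$.
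\end{proof}

Let $q$ be the lcm of the periods of the active components. The other components are entire functions of $z$ and their inputs, so an induction gives the following.

\begin{corollary}\label{cor:dominant}
If $|\omega|=1$ and $\omega^q\ne1$, then all coordinates are analytic at $\rho\omega$.
\end{corollary}

\section{Singular Behavior}\label{sec:singular}

\subsection{Algebraic-Logarithmic Expansions}
\begin{notation}
At a point $\sigma$ of modulus~$\rho$, we write
\[Z=1-z/\sigma,\qquad L=\ln(1/Z),\qquad t=Z^{1/r},\]
with principal branches and $r$ a power of~$2$. Both $t$ and $tL$ tend to $0$ as $z\to\sigma$.
\end{notation}

\begin{definition}
The classes $\cA_0\subset\cA_1\subset\cA_2$ consist of the functions that agree, for $|z|<\rho$ near~$\sigma$, with an expression of the form
\[P(t),\qquad\quad Q(t)+L\,P(t),\qquad\quad \sum_{j=1}^{m} Z^{\alpha_j}L^{k_j}P_j(t,tL),\]
respectively. Here $P,Q,P_j$ are convergent power series, $\alpha_j\in\mathbb C$ and $k_j\in\mathbb N$.
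\end{definition}

Such an expression is analytic in a neighborhood of $\sigma$ slit along $\sigma[1,\infty)$. It keeps its form when $r$ is doubled, so several expressions can be given the same~$r$. All three classes are closed under sums, $\cA_0$ and $\cA_2$ are closed under products, and
\begin{equation}\label{eq:closure}
\cA_0\cA_1\subset\cA_1,\qquad \exp\cA_0\subset\cA_0,\qquad \exp\cA_1\subset\cA_2.
\end{equation}
The last inclusion is the identity
\[\exp\bigl(Q(t)+LP(t)\bigr)=Z^{-P(0)}\exp\Bigl(Q(t)+tL\,\frac{P(t)-P(0)}t\Bigr).\]
These operations are effective and require no equality test.

\subsection{Convergent Coordinates at the Positive Singularity}
\begin{proposition}\label{prop:puiseux}
Assume that the critical components are known. For each nonconstant coordinate $F$ that converges at~$\rho$, one can compute a power of two $r=r(F)$ and a convergent real expansion at~$\rho$ in powers of $t=Z^{1/r}$,
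\[F=F(\rho)-ct+\dotsb,\qquad\text{with } c>0.\]
\end{proposition}
\begin{proof}
The claim holds for $z=\rho-\rho Z$. Any other such $F$ lies in a component $C$ whose inputs converge at $\rho$ and are not all constant. Let $r$ be the largest $r(U)$ among the nonconstant inputs. By induction, all inputs are convergent series in $t=Z^{1/r}$. Their coefficients of $t$ are nonpositive, and one of them is negative. Substitute these series in
\[\bs G(t,\bs y)=\bs y-\bs H_C(\bs U,\bs y),\]
and let $\bs\tau=\bs Y_C(\rho)$ and $\bs J=\bs J(\rho)$. Then $\bs G$ is analytic at $(0,\bs\tau)$, where
\[\frac{\partial\bs G}{\partial\bs y}=\Id-\bs J,\qquad \bs b:=\frac{\partial\bs G}{\partial t}\ge\bs0,\qquad\bs b\ne\bs0.\]

\emph{Case $\Lambda(\rho)<1$.} The implicit function theorem gives the convergent expansion $\bs Y_C=\bs\tau-(\Id-\bs J)^{-1}\bs b\,t+\dotsb$. The matrix $(\Id-\bs J)^{-1}=\sum_n\bs J^n$ has positive entries (it is the scalar~$1$ if $C$ is nonrecursive), which proves the claim.

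\emph{Case $\Lambda(\rho)=1$.} Let $\bs\ell$ and $\bs w$ be positive left and right eigenvectors of~$\bs J$, with $w_1=1$. If $\bs b\,\theta+(\Id-\bs J)\bs\eta=\bs0$, then multiplying by $\bs\ell$ gives $\theta=0$, and so $\bs\eta\in\mathbb C\bs w$. Hence the map $(t,\bs y)\mapsto(\bs G,\tau_1-y_1)$ has an invertible differential at $(0,\bs\tau)$. By the inverse function theorem, the zeros of $\bs G$ near this point form an analytic curve $(t(s),\bs y(s))$, with parameter $s=\tau_1-y_1$, and $t'(0)=0$, $\bs y'(0)=-\bs w$. Differentiating $\bs G(t(s),\bs y(s))=\bs0$ twice and multiplying by $\bs\ell$ gives
\[(\bs\ell\cdot\bs b)\,t''(0)=\bs\ell\cdot\frac{\partial^2\bs H_C}{\partial\bs y^2}(\bs w,\bs w),\]
which is positive by nonlinearity. So $t(s)=s^2g(s)$ with $g(0)>0$. For real $z$ slightly less than~$\rho$, the point $(t,\bs Y_C(z))$ lies on the curve and has $s>0$. Therefore $t^{1/2}=s\sqrt{g(s)}$. Inverting this series and substituting in $\bs y(s)$ gives the convergent expansion
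\[\bs Y_C=\bs\tau-g(0)^{-1/2}\,\bs w\,Z^{1/(2r)}+\dotsb.\]
It extends to nonreal $z$ by the identity theorem, and proves the claim with $2r$ in place of~$r$.

In both cases $\bs\tau$ is computed by Proposition~\ref{prop:numbers}. The operations on series only invert matrices known to be invertible and take the square root of a number known to be positive, so they are effective.
\end{proof}

\subsection{General Case}
Going through the components in order, give each coordinate a \emph{rank} in $\{0,1,2\}$ by the following rules, where $k$ and $k'$ are the ranks of the inputs.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Component & Rank\\
\hline
$1$, $z$, nonlinear component, noncritical $\Seq$ or $\Cyc$ & $0$\\
critical $\Cyc$ & $1$\\
critical $\Seq$ & $2$\\
nonrecursive sum & $\max(k,k')$\\
nonrecursive product & $\min(k+k',2)$\\
nonrecursive $\Set$ with $k\le1$ & $2k$\\
\hline
\end{tabular}
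\end{center}
The process \emph{fails}, and stops, if $\Set$ is applied to a coordinate of rank~$2$.

\begin{proposition}\label{prop:ranks}
Let $F$ be a coordinate that has received rank~$k$.
\begin{enumerate}
\item For some $c>0$, $F(x)\ge cL^k$ as $x\to\rho^-$.
\item At each point $\rho\omega$ with $\omega^q=1$, $F$ has an expansion in $\cA_k$, which is computable once the critical components are known. At~$\rho$, its coefficients and exponents are real.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the components. The cases of $1$ and $z$ are clear. For nonrecursive sums, products and sets, part~2 follows from the closure properties around~\eqref{eq:closure}. Part~1 follows by adding, multiplying or exponentiating the lower bounds, since $e^{cL}\ge L^2$ for large~$L$.

Now let $F$ belong to an active component. Its inputs converge at~$\rho$, so they have rank~$0$ by part~1. Consider first the point~$\rho$. If $k=0$, then $F$ converges there; part~1 is trivial and Proposition~\ref{prop:puiseux} gives the expansion. Otherwise $F$ is a critical $\Seq(U)$ or $\Cyc(U)$, and that proposition gives $1-U=tP(t)$ with $P(0)>0$. Both the lower bound and the expansion are read from
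\[\Seq(U)=\frac{Z^{-1/r}}{P(t)}\in\cA_2,\qquad \Cyc(U)=\frac Lr-\ln P(t)\in\cA_1.\]

At another point $\sigma=\rho\omega$, apply Lemma~\ref{lem:rotation}. In its first case, the expansion at $\sigma$ is the expansion at $\rho$ multiplied by a known power of~$\omega$, because $1-(z/\omega)/\rho=1-z/\sigma$. In its second case, $F$ is an analytic function of inputs that lie in~$\cA_0$, so $F\in\cA_0\subset\cA_k$.
\end{proof}

\begin{example}\label{ex:local}
In Example~\ref{ex:running}, $\rho=1/2$ and $q=2$. The components of $T$ and $K$ are critical, and $T,K,S,f$ have ranks $0,1,2,2$. With $t=Z^{1/2}$, the expansions at $1/2$ are
\[T=1-\sqrt2\,t+t^2+\dotsb,\qquad K=\frac{L-\ln2}2+\frac t{\sqrt2}+\dotsb,\qquad
f=\frac{2^{7/4}+2^{1/4}t+O(t^2L)}{3Z^{1/4}}.\]
At $-1/2$, the series $T$ has period $2$ and is obtained by rotation, while $K$ has period $1$ and is an analytic function of~$T$:
\[T=-1+\sqrt2\,t+\dotsb,\qquad K=-\ln2+\frac t{\sqrt2}+\dotsb,\qquad f=\frac{4\sqrt2-2t}3+O(t^2).\]
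\end{example}

\section{Asymptotic Behavior}\label{sec:asymptotics}
For $\alpha\in\mathbb C$ and $k\in\mathbb N$, let
\[C_n(\alpha,k)=[z^n](1-z)^\alpha\ln^k\frac1{1-z}
=(-1)^k\frac{\partial^k}{\partial\alpha^k}\,\frac{\Gamma(n-\alpha)}{\Gamma(-\alpha)\,\Gamma(n+1)}.\]
The last ingredient is the transfer theorem of Flajolet and Odlyzko~\cite{FO}, for several singularities~\cite[Thm.~VI.5]{FS}.

\begin{proposition}[Transfer theorem]\label{prop:transfer}
Let $\Sigma$ be a finite subset of the circle $|z|=\rho$, and let $N\in\mathbb N$. Let $f$ be analytic in a disk $|z|<\rho'$ with $\rho'>\rho$, slit along the rays $\sigma[1,\infty)$ for $\sigma\in\Sigma$. Assume that at each $\sigma\in\Sigma$, $f$ is a finite sum of terms $cZ^\alpha L^k$ plus $O(Z^N)$ in this domain. Then
\begin{equation}\label{eq:asympt}
[z^n]f=\sum c\,\sigma^{-n}\,C_n(\alpha,k)+O(\rho^{-n}n^{-N-1}),\qquad n\to\infty,
\end{equation}
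where the sum is over all these points and terms.
\end{proposition}

\begin{algorithm}[ht]
\caption{Asymptotic expansion of the coefficients\label{algo:main}}
\KwIn{a constructive system, a coordinate $f$ of its solution, an order $N$}
\KwOut{the expansion \eqref{eq:asympt}, or `entire', or `superpolynomial'}
Reduce the system (Lemma~\ref{lem:reduction})\;
\lIf{no component is active}{\Return{`entire'}}
Compute $\rho$, the periods and $q$ (Proposition~\ref{prop:numbers}, Lemma~\ref{lem:period})\;
Ask the oracle which active components are critical (Lemma~\ref{lem:critical})\;
\lIf{the assignment of ranks fails}{\Return{`superpolynomial'}}
Expand $f$ at the points $\rho\omega$ with $\omega^q=1$ (Proposition~\ref{prop:ranks})\;
Truncate at $O(Z^N)$ and \Return{\eqref{eq:asympt}}\;
\end{algorithm}

We can now prove the theorem of Pivoteau and Salvy~\cite[Thm.~9.2]{PS}.

\begin{theorem}\label{thm:main}
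Let $f$ be a coordinate of a constructible generating function. Without an oracle, one can decide whether its radius of convergence $\rho$ is finite, and compute it if so. In that case, finitely many calls to the \textup{\textsf{Constant Oracle}} decide which of the following holds as $x\to\rho^-$:
\begin{enumerate}
\item $f$ has superpolynomial growth: $\ln f(x)\ge cL^2$ for some $c>0$;
\item $f$ has an algebraic-logarithmic singularity: $f(x)\sim cZ^\alpha L^k$ with $c>0$, $\alpha\in\mathbb R$, $k\in\mathbb N$.
\end{enumerate}
In the second case, an expansion \eqref{eq:asympt} can be computed for every~$N$, with no further call.

The calls can be answered by an algorithm if the system contains neither $\Set$ nor $\Cyc$, or if Schanuel's conjecture holds.
\end{theorem}
\begin{proof}
The claims on $\rho$ are Lemma~\ref{lem:radius} and Proposition~\ref{prop:numbers}. We check the rest of Algorithm~\ref{algo:main}.

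If the assignment of ranks fails, some coordinate is at least $e^{cL^2}$ as $x\to\rho^-$, by Proposition~\ref{prop:ranks}. This coordinate is reachable from~$f$, so the first case holds by Lemma~\ref{lem:paths}.

Otherwise, $f$ has a computable expansion in $\cA_2$ at each of the $q$ points $\rho\omega$ with $\omega^q=1$. It is analytic on the rest of the circle by Corollary~\ref{cor:dominant}. By compactness, it extends to a slit disk as in Proposition~\ref{prop:transfer}. In a term $Z^\alpha L^kP(t,tL)$, dropping the monomials of $P$ of total degree at least $d$ causes an error
\[O\bigl(|Z|^{\operatorname{Re}\alpha+d/r}\,|L|^{k+d}\bigr).\]
This is $O(Z^N)$ as soon as $\operatorname{Re}\alpha+d/r>N$, and such a $d$ is found from any approximation of~$\alpha$. Proposition~\ref{prop:transfer} then gives~\eqref{eq:asympt}.

In particular, at~$\rho$, $f$ is a finite linear combination of functions $Z^\alpha L^k$ with real~$\alpha$, plus $o(1)$. These functions are totally ordered by their growth, and $f(x)$ does not tend to~$0$. So, after like terms are collected, $f$ is equivalent to the largest nonzero term, and the second case holds. The two cases exclude each other.

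It remains to answer the calls. By Lemma~\ref{lem:least}, $\rho$ is the supremum of the $x\ge0$ at which the reduced system has an admissible solution. The equations $y_i=\Seq(y_j)$ and $y_i=\Cyc(y_j)$ read $y_i(1-y_j)=1$ and $e^{y_i}(1-y_j)=1$. Each call is therefore a first-order sentence about $(\mathbb R,+,\times,<,\exp)$. Macintyre and Wilkie~\cite{MW} proved that such sentences are decidable under Schanuel's conjecture. This conjecture states that $\mathbb Q(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})$ has transcendence degree at least $n$ whenever the real numbers $x_i$ are linearly independent over~$\mathbb Q$. Without $\Set$ and $\Cyc$, the sentences do not involve $\exp$, and they are decidable by Tarski's theorem~\cite{Tarski}.
\end{proof}

In the first case, no expansion of the form~\eqref{eq:asympt} exists, since it would bound $f(x)$ by a power of~$1/Z$. In the second case, as in~\cite{PS}, the points used may form a strict superset of the dominant singularities, and some of the computed coefficients may be zero.

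\begin{example}
The expansions of Example~\ref{ex:local} give
\[[z^n]f=\frac{2^n}3\left(\frac{2^{7/4}}{\Gamma(1/4)\,n^{3/4}}+\frac{2^{1/4}}{\Gamma(-1/4)\,n^{5/4}}+\frac{(-1)^n}{\sqrt\pi\,n^{3/2}}+O\Bigl(\frac{\ln n}{n^{7/4}}\Bigr)\right).\]
\end{example}

\section{Conclusion}
After linear recursions are removed, the oracle supplies one bit per active component, which says whether it is critical. Positivity then identifies every quantity by which the algorithm divides as nonzero. We end with two comments on the relation with~\cite{PS}.

\paragraph{Shape of the expansions}
A series $P(t,tL)$ can be written $\sum_ip_i(L)\,t^i$ with $\deg p_i\le i$. Proposition~\ref{prop:ranks} thus recovers the shape of the expansions in~\cite[Thm.~8.6]{PS}. Without $\Cyc$, rank $1$ never occurs and all the expansions are Laurent series in~$t$. Their exponents are then dyadic, as in~\cite{BD}.

\paragraph{Efficiency and scope}
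The searches in Proposition~\ref{prop:numbers} are chosen for the brevity of their proof. An implementation should rather use the Newton iterations of~\cite[\S\S4--5]{PS}, and Sections~\ref{sec:dominant} to~\ref{sec:asymptotics} do not depend on this choice. That article also contains a test for well-foundedness and results on general analytic systems. These are of independent interest and are not reproved here, as Theorem~\ref{thm:main} does not need them.

\begin{thebibliography}{99}
\small

\bibitem{Arden} D.~N. Arden. Delayed-logic and finite-state machines. In \emph{2nd Annual Symposium on Switching Circuit Theory and Logical Design}, pages 133--151, 1961.

\bibitem{BD} C.~Banderier and M.~Drmota. Formulae and asymptotics for coefficients of algebraic functions. \emph{Combin. Probab. Comput.}, 24(1):1--53, 2015.

\bibitem{BBY06} J.~P. Bell, S.~N. Burris, and K.~A. Yeats. Counting rooted trees: the universal law $t(n)\sim C\rho^{-n}n^{-3/2}$. \emph{Electron. J. Combin.}, 13:R63, 2006.

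\bibitem{BBY10} J.~P. Bell, S.~N. Burris, and K.~A. Yeats. Characteristic points of recursive systems. \emph{Electron. J. Combin.}, 17:R121, 2010.

\bibitem{BBY11} J.~P. Bell, S.~N. Burris, and K.~A. Yeats. Spectra and systems of equations. In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemp. Math. 558, pages 43--96. Amer. Math. Soc., 2011.

\bibitem{BBD} M.~Bendkowski, O.~Bodini, and S.~Dovgal. Tuning as convex optimisation: a polynomial tuner for multi-parametric combinatorial samplers. arXiv:2002.12771, 2020.

\bibitem{Chevalier} G.~Chevalier. The dependency digraph for irreducible finite-range random walk in free groups. arXiv:2507.15902, 2025.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz. Bifurcation, perturbation of simple eigenvalues, and linearized stability. \emph{Arch. Rational Mech. Anal.}, 52:161--180, 1973.

\bibitem{Drmota} M.~Drmota. Systems of functional equations. \emph{Random Structures Algorithms}, 10:103--124, 1997.

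\bibitem{EKL} J.~Esparza, S.~Kiefer, and M.~Luttenberger. Computing the least fixed point of positive polynomial systems. \emph{SIAM J. Comput.}, 39(6):2282--2335, 2010.

\bibitem{EY} K.~Etessami and M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM}, 56(1), 2009.

\bibitem{FO} P.~Flajolet and A.~Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.}, 3(2):216--240, 1990.

\bibitem{FSZ} P.~Flajolet, B.~Salvy, and P.~Zimmermann. Automatic average-case analysis of algorithms. \emph{Theoret. Comput. Sci.}, 79(1):37--109, 1991.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Gantmacher} F.~R. Gantmacher. \emph{The Theory of Matrices}, volume~2. Chelsea, 1959.

\bibitem{Lalley} S.~P. Lalley. Finite range random walk on free groups and homogeneous trees. \emph{Ann. Probab.}, 21(4):2087--2130, 1993.

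\bibitem{MW} A.~Macintyre and A.~J. Wilkie. On the decidability of the real exponential field. In \emph{Kreiseliana}, pages 441--467. A K Peters, 1996.

\bibitem{PS} C.~Pivoteau and B.~Salvy. Effective asymptotics of combinatorial systems. arXiv:2508.20008, 2025.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{WK} T.~Winkler and J.-P. Katoen. Certificates for probabilistic pushdown automata via optimistic value iteration. arXiv:2301.08657, 2023.

\bibitem{Woods} A.~R. Woods. Coloring rules for finite trees, and probabilities of monadic second order sentences. \emph{Random Structures Algorithms}, 10:453--485, 1997.

\end{thebibliography}

\end{document}
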